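\documentclass[a4paper]{article}
\usepackage{a4,amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eR}{\overline{\R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\bdy}{\partial}
\newcommand{\bdhat}{\widehat{\partial}}
\newcommand{\setm}{\setminus}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Nploc}{N^{1,p}_{\rm loc}}
\newcommand{\Dp}{D^p}
\newcommand{\Cp}{C_p}
\newcommand{\uP}{\overline{P}}
\newcommand{\lP}{\underline{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\vint}{\mathop{\rlap{$\,-$}\!\int}\nolimits}
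\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{$p$-harmonic functions on unbounded domains\\
without continuity at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
We solve the Dirichlet problem for $p$-harmonic functions, $1<p<\infty$,
on unbounded open sets in complete metric spaces with a doubling measure
and a $p$-Poincar\'e inequality, for data which may be discontinuous at
infinity. Finite energy data are resolutive with any real value at
infinity. So are all bounded continuous data, if the space is
$p$-parabolic or infinity has positive $p$-harmonic measure, and then we
determine all bounded solutions. In the remaining case a bounded Lipschitz
function can be nonresolutive.

Under merely local assumptions on the space, regularity of the point at
infinity is shown to be a local property characterized by barriers. On the
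other hand, it admits no Wiener criterion, even in Ahlfors regular spaces:
it can be destroyed by a weight which is arbitrarily close to $1$.
}

\bigskip\noindent
{\small \emph{Key words and phrases}: barrier, boundary regularity,
Dirichlet problem, metric space, Perron solution, $p$-harmonic function,
resolutivity, Wiener criterion.}

\section{Introduction}

This paper concerns the Dirichlet problem for $p$-harmonic functions on an
unbounded open set $\Om$, and the role played in it by the point at
infinity. In $\R^n$, these functions are the continuous weak solutions of
$\Div(|\nabla u|^{p-2}\nabla u)=0$. In an unbounded metric measure space
$X$, they are the continuous local minimizers of $\int g_u^p\,d\mu$, where
$g_u$ is the minimal $p$-weak upper gradient.

The data $f$ are given on $\bdhat\Om=\bdy\Om\cup\{\infty\}$. They are
\emph{resolutive} if the Perron solutions $\lP f$ and $\uP f$ agree and are
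finite, and the solution is then denoted by $Pf$. To exclude a degenerate
case we always require that
\begin{equation}\label{eq-Om}
\Cp(X\setm\Om)>0 \quad\text{or}\quad X \text{ is $p$-hyperbolic}.
\end{equation}
We let $\omega=\uP\chi_{\{\infty\}}$ be the $p$-harmonic measure of $\infty$.

For continuous data in unweighted and weighted $\R^n$, the theory is due to
Kilpel\"ainen~\cite{Kilp} and Heinonen--Kilpel\"ainen--Martio~\cite{HKM}.
Bounded sets in metric spaces were treated by
Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS}, and $p$-parabolic sets by
Hansevi~\cite{Hansevi}. Bj\"orn--Bj\"orn--Li~\cite[Theorems~6.5--6.10]{BBL}
used sphericalization to obtain resolutivity, invariance, uniqueness and
boundary regularity results for general unbounded sets in Ahlfors
$Q$-regular spaces. They need $p>Q/2$ and, for $p>Q$, a Poincar\'e
inequality stronger than the $p$-Poincar\'e inequality. When $p<Q$, their
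data must have a limit at $\infty$, equal to $f(\infty)$.

The same authors~\cite{BBL2} later covered doubling measures satisfying a
dimension condition, in spaces which are annularly connected for large
radii. Bj\"orn--Bj\"orn~\cite[Propositions~11.6 and~11.7]{BBglobal} treated
functions in $C(\bdhat\Om)$ and their bounded perturbations in
$p$-hyperbolic spaces, provided that $\infty$ is regular. Finite boundary
points of unbounded sets were studied by Bj\"orn--Hansevi~\cite{BH}.

We do not transform the space. This allows us to drop the restrictions on
$p$ and on the geometry, and also the continuity at $\infty$. Below,
$\Dp(X)$ is the space of functions with finite $p$-energy.

\begin{thm}\label{thm-main}
Let $X$ be complete and let $\mu$ be doubling and support a
$p$-Poincar\'e inequality. Assume \eqref{eq-Om}. Let $f:\bdhat\Om\to\eR$ be
such that $f(\infty)\in\R$ and
\[
f=f_1+f_2\quad\text{q.e.\ on }\bdy\Om,
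\]
where $f_1$ is bounded and continuous on $\bdy\Om$ and $f_2\in\Dp(X)$.
Assume that one of the following holds\textup{:}
\begin{enumerate}
\item\label{m-a} $X$ is $p$-parabolic \textup{(}then $f(\infty)=\pm\infty$ is also allowed\textup{);}
\item\label{m-b} $\omega\not\equiv0$\textup{;}
\item\label{m-c} $f_1$ has a continuous extension to $\bdhat\Om$.
\end{enumerate}
Then $f$ is resolutive, and $Pf$ does not change if $f$ is modified on a
subset of $\bdy\Om$ with capacity zero. If $\omega\equiv0$, then $Pf$ is
independent of $f(\infty)$.
\end{thm}

Note that $f(\infty)$ is unrelated to $f_1$ and $f_2$. We can also remove
the condition at $\infty$ from the uniqueness theorem
\cite[Theorem~6.6]{BBL}. For $f:\bdy\Om\to\R$, let $f^t$ be its extension
with $f^t(\infty)=t$. A \emph{bounded solution} for $f$ is a bounded
$p$-harmonic function in $\Om$ with limit $f(x)$ at q.e.\ $x\in\bdy\Om$.
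Fix $a\in X$ and let $B_R=B(a,R)$.

\begin{thm}\label{thm-uniq}
Let $X$ and $\Om$ be as in Theorem~\ref{thm-main}, and let $f$ be bounded
and continuous on $\bdy\Om$.
\begin{enumerate}
\item\label{u-a} If $\omega\not\equiv0$, then the bounded solutions for $f$
are exactly the functions $Pf^t$, $t\in\R$. They are distinct, and
\[
\lim_{R\to\infty}\frac1{\mu(B_R)}\int_{\Om\cap B_R}|Pf^t-t|\,d\mu=0.
\]
\item\label{u-b} If $X$ is $p$-parabolic, or if $\omega\equiv0$ and $f$
extends continuously to $\bdhat\Om$, then there is exactly one bounded
solution for $f$.
\end{enumerate}
\end{thm}

As far as we know, the results for $\omega\not\equiv0$ are new even in
unweighted $\R^n$ when $p\ne2$ and $\bdy\Om$ is unbounded. They apply for
instance outside an infinite circular cylinder when $p<n-1$. For $p=2$, the
condition $\omega\equiv0$ in $\R^n$ was characterized by
Abdulla~\cite{Abdulla}.

One would like to omit \ref{m-a}--\ref{m-c} from Theorem~\ref{thm-main}
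altogether. This is impossible, already in the setting of \cite{BBL}.

\begin{thm}\label{thm-nonres}
Let $1<p<n$. Equip $\R^n$ with the Lebesgue measure. There are a metric on
$\R^n$, bi-Lipschitz equivalent to the Euclidean one, an open cone $\Om$
and a bounded Lipschitz function $f$ such that $\uP f^0\ne\lP f^0$.
\end{thm}

We do not know whether this can happen for the Euclidean metric itself.

Much of our argument needs only a locally doubling measure and a local
Poincar\'e inequality, and thus applies on every complete noncompact
Riemannian manifold, see Theorem~\ref{thm-local}. In the same generality,
Theorem~\ref{thm-barrier} shows that regularity of $\infty$ is a local
property, characterized by barriers. This was proved in
\cite[Theorem~6.10]{BBL} and \cite[Theorem~1.5]{BBL2} for the spaces
considered there.

Bj\"orn--Bj\"orn--Manolis~\cite{BBM} obtained a Wiener criterion at $\infty$
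in $\R^n$, $p\ge n$, and porosity at $\infty$ implies regularity in the
setting of \cite[Theorem~7.3]{BBL}. Neither result extends to all spaces
in Theorem~\ref{thm-main}.

\begin{thm}\label{thm-noWiener}
Let $n\ge1$ be an integer, $p>n$ and $0<\eps\le1$. There are a complete
geodesic Ahlfors $n$-regular space $(X,d,\mu)$, supporting a
$q$-Poincar\'e inequality for every $q>n$, an open set $\Om\subset X$ which
is porous at $\infty$, and a weight $w$ with
\[
1\le w\le1+\eps\quad\text{and}\quad\lim_{x\to\infty}w(x)=1,
\]
such that $\infty$ is regular for $\Om$ with respect to $\mu$, but not with
respect to $w\,d\mu$.
\end{thm}

Thus no condition which only depends on capacities and measures up to
constant factors can characterize the regularity of $\infty$.

Sections~\ref{sect-prelim} and~\ref{sect-pharm} contain background
material. Our main tools are developed in Section~\ref{sect-comp}.
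Theorems~\ref{thm-main} and~\ref{thm-uniq} are proved in
Sections~\ref{sect-res} and~\ref{sect-mean}, and Theorem~\ref{thm-nonres}
in Section~\ref{sect-nonres}. Regularity at $\infty$ is the topic of
Section~\ref{sect-infty}.

\section{Metric spaces and Newtonian functions}\label{sect-prelim}

\emph{From now on, $1<p<\infty$ and $X$ is an unbounded proper connected
metric space with a complete Borel measure $\mu$, positive and finite on
balls. We assume that $\mu$ is locally doubling and supports a local
$p$-Poincar\'e inequality, and that $\Om\subset X$ is an unbounded open set
satisfying \eqref{eq-Om}.}

\medskip

We follow the terminology of Bj\"orn--Bj\"orn~\cite{BBbook}. The minimal
$p$-weak upper gradient of $u$ is denoted by $g_u$. The space $\Dp(X)$
consists of the measurable, a.e.\ finite functions with an upper gradient
in $L^p(X)$, and $\Np(X)=\Dp(X)\cap L^p(X)$. The Sobolev capacity $\Cp(E)$
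is the infimum of $\|u\|_{\Np(X)}^p$ over all $u\ge\chi_E$, and q.e.\ means
outside a set of capacity zero. We write $\|\cdot\|_p$ for the
$L^p(X)$-norm.

For open $G$, the spaces $\Np_0(G)$ and $\Np_c(G)$ consist of the functions
in $\Np(X)$ which vanish outside $G$ and outside a compact subset of $G$,
respectively. If $u\in\Np(G)$ and $0\le u\le v\in\Np_0(G)$, then
$u\in\Np_0(G)$. We shall often use that $g_u=g_v$ a.e.\ in $\{u=v\}$, and
that for $\Phi\in C^1$,
\begin{equation}\label{eq-chain}
g_{\Phi(u_1,\ldots,u_m)}\le\sum_{i=1}^m|\partial_i\Phi(u_1,\ldots,u_m)|\,g_{u_i}
\quad\text{a.e.}
\end{equation}
The latter follows from the absolute continuity on $p$-almost every curve.

Our assumptions mean that each point has a neighbourhood, and constants $C$
and $\lambda$, such that
\[
\mu(2B)\le C\mu(B)\quad\text{and}\quad
\vint_B|u-u_B|\,d\mu\le Cr\Bigl(\vint_{\lambda B}g_u^p\,d\mu\Bigr)^{1/p}
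\]
for all balls $B=B(x,r)$ in this neighbourhood. If the same constants work
for all balls, we say that the \emph{global assumptions} hold. This is the
setting of Theorem~\ref{thm-main}.

By Bj\"orn--Bj\"orn~\cite{BBsemi}, both inequalities hold within every
ball, also with the $L^p$-mean on the left-hand side. Moreover, $X$ is
locally connected, $\Cp$ is an outer capacity, and functions in
$\Dp(X)\subset\Nploc(X)$ are quasicontinuous.

The space $X$ is \emph{$p$-parabolic} if there are $\eta_k\in\Np_c(X)$ with
$\chi_{B_k}\le\eta_k\le1$ and $\|g_{\eta_k}\|_p\to0$. Otherwise it is
\emph{$p$-hyperbolic}. We let $\Dp_0(X)$ consist of those $F\in\Dp(X)$
which are a.e.\ limits of functions $z_j\in\Np_c(X)$ with
$\sup_j\|g_{z_j}\|_p<\infty$. The next three lemmas are standard.

\begin{lem}\label{lem-Fried}
For every $r>0$ there is $C_r$ such that
$\|z\|_{L^p(B_r)}\le C_r\|g_z\|_p$ for all $z\in\Np_c(\Om)$.
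\end{lem}

\begin{proof}
If not, there are $0\le z_j\in\Np_c(\Om)$ with $\vint_{B_r}z_j^p\,d\mu=1$
and $\|g_{z_j}\|_p\to0$. By the Poincar\'e inequality, $z_j\to1$ in
$L^p(B_R)$ for every $R$. If $\eta$ is a compactly supported Lipschitz
function with $\eta=1$ in $B_R$, then $\eta(1-z_j)\to0$ in $\Np(X)$. Hence
$\Cp(B_R\setm\Om)=0$. Truncations of $z_j+\eta(1-z_j)$ show that $X$ is
$p$-parabolic. This contradicts \eqref{eq-Om}.
\end{proof}

\begin{lem}\label{lem-D0}
If the global assumptions hold and $X$ is $p$-hyperbolic, then
$\Dp(X)=\R+\Dp_0(X)$.
\end{lem}

\begin{proof}
Let $F\in\Dp(X)$ and $z_k=(F-F_{B_{2k}})\eta_k$, where $\eta_k$ is
$1/k$-Lipschitz and $\chi_{B_k}\le\eta_k\le\chi_{B_{2k}}$. By the
Poincar\'e inequality, $\|g_{z_k}\|_p$ is bounded. Lemma~\ref{lem-Fried}
with $\Om=X$ shows that $F_{B_{2k}}$ is bounded. Along a subsequence,
$F_{B_{2k}}\to c$ and $z_k\to F-c$.
\end{proof}

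\begin{lem}\label{lem-theta}
Let $F\in\Dp(X)$ be bounded from below and $\Cp(E)=0$. Then there is
$0\le\theta\in\Np(X)$, with arbitrarily small norm, such that
$\theta(y)\to\infty$ as $y\to x\in E$, and
$\liminf_{y\to x}(F+\theta)(y)\ge F(x)$ for all $x\in X$.
\end{lem}

\begin{proof}
We argue as in \cite{BBS}. Take decreasing open sets $G_k\supset E$ such
that $F|_{X\setm G_k}$ is real-valued and continuous, and
$\theta_k\ge\chi_{G_k}$ with $\|\theta_k\|_{\Np(X)}<2^{-k}\de$. Then
$\theta=\sum_k\theta_k\ge k$ in $G_k$, which settles the case
$x\in\bigcap_kG_k$. For other $x$, use the continuity of $F|_{X\setm G_k}$
with $k$ so large that $x\notin G_k$ and $k+\inf F\ge F(x)$.
\end{proof}

\section{$p$-harmonic functions and Perron solutions}\label{sect-pharm}

A function $u\in\Nploc(G)$ is a \emph{\textup{(}super\/\textup{)}minimizer}
in an open set $G$ if
\[
\int_{\phi\ne0}g_u^p\,d\mu\le\int_{\phi\ne0}g_{u+\phi}^p\,d\mu
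\quad\text{for all (nonnegative) }\phi\in\Np_0(G).
\]
Continuous minimizers are \emph{$p$-harmonic}. A function
$u:G\to(-\infty,\infty]$ is \emph{superharmonic} if it is finite somewhere
in each component, $u(x)=\operatorname*{ess\,lim\,inf}_{y\to x}u(y)$
everywhere, and all $\min\{u,k\}$ are superminimizers. In that case $-u$ is
\emph{subharmonic}.

\begin{deff}
For $f:\bdhat\Om\to\eR$, let $\UU_f$ be the class of superharmonic
functions $u$ in $\Om$ which are bounded from below and satisfy
$\liminf_{y\to x}u(y)\ge f(x)$ for all $x\in\bdhat\Om$. Then
$\uP f=\inf\UU_f$ and $\lP f=-\uP(-f)$.
\end{deff}

We shall use the following facts from \cite[Chapters~7--11]{BBbook},
\cite{BH} and \cite{Hansevi}. For their validity under local assumptions,
see \cite[Section~10]{BBsemi} and \cite[Section~3]{BBLiou}.

\begin{itemize}
\item[(P1)] Superharmonicity is a local property. It is preserved by finite
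minima and by increasing limits which are finite a.e., and the strong
minimum principle holds. If $u\le1$ is superharmonic in $G_1\subset G_2$
and its extension by $1$ is lower semicontinuous in $G_2$, then this
extension is superharmonic.

\item[(P2)] (Comparison principle) If $u$ is superharmonic and $v$ is
subharmonic in $G$, and $\infty\ne\limsup v\le\liminf u\ne-\infty$ at every
boundary point (including $\infty$ if $G$ is unbounded), then $v\le u$.
Hence $\lP f\le\uP f$. In each component of $\Om$, the function $\uP f$ is
$p$-harmonic or identically $\pm\infty$.

\item[(P3)] If $|f|\le M$, then $\uP f$ is the pointwise limit of functions
$u_j\in\UU_f$ with $|u_j|\le M$. (Take a decreasing sequence converging on
a countable dense set, and its Poisson modifications in sets exhausting
$\Om$. These are locally equicontinuous.)

\item[(P4)] (Obstacle problem) Let $G$ be bounded, $f\in\Np(G)$ and
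$\phi:G\to\eR$. Among the functions $v\in f+\Np_0(G)$ with $v\ge\phi$ q.e.,
if there are any, the energy is minimized by a superharmonic function. It
is majorized by every superharmonic $v'\in\Np(G)$ with
$v'\ge\max\{f,\phi\}$ q.e.

\item[(P5)] (Kellogg property) For q.e.\ $x\in\bdy\Om$, both $\uP f$ and
$\lP f$ tend to $f(x)$ at $x$ whenever $f$ is bounded and continuous at $x$.
\end{itemize}

\section{Comparison up to finite energy}\label{sect-comp}

The functions to be compared will usually have infinite energy. The
following estimate makes up for this. Its proof uses a strictly concave
change of the dependent variable, a device familiar from comparison
principles for degenerate equations, see e.g.\ Barles--Busca~\cite{BaBu}.

\begin{lem}\label{lem-key}
Let $G$ be bounded and open, $u,v,\psi\in\Np(G)$ and
$w_0:=(v-u-\psi)_+\in\Np_0(G)$. Assume that $u$ is a superminimizer with
$|u|\le M$, and that
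\begin{equation}\label{eq-sub}
\int_Gg_v^p\,d\mu\le\int_Gg_{v-\zeta}^p\,d\mu
\quad\text{whenever }\zeta\in\Np(G)\text{ and }0\le\zeta\le w_0.
\end{equation}
Then for $0<\eps\le M$, with $C$ depending only on $p$,
\[
\int_Gg_{(w_0-\eps)_+}^p\,d\mu\le
C\Bigl(\frac M\eps\Bigr)^{2p}\int_{\{w_0>0\}}g_\psi^p\,d\mu.
\]
\end{lem}

Condition \eqref{eq-sub} holds if $v$ is $p$-harmonic, and also if $v$
solves an obstacle problem with obstacle $u+\psi$.

\begin{proof}
By scaling, $M=1$. Let $\de=\eps/4$ and $\phi(t)=t+\de(1-t^2)$, so that
$0\le\phi(u)-u\le\de$ and $\frac12\le\phi'(u)\le\frac32$. Put
\[
w=v-\phi(u)-\psi\le w_0,\quad\alpha=g_v,\quad\beta=\phi'(u)g_u,\quad\gamma=g_\psi.
\]
Fix a bounded nondecreasing $h\in C^1(\R)$ with $h(t)=t_+^p$ for $t\le1$
and $h'$ bounded. Then $h'\le Ch^{1-1/p}$ and $h(w)\le Cw_0$. We write $h$,
$h'$ and $\phi'$ for $h(w)$, $h'(w)$ and $\phi'(u)$.

For small $t>0$, we can use $\zeta=th$ in \eqref{eq-sub}, and test $u$ with
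$t(\phi')^{p-1}h\in\Np_0(G)$. By \eqref{eq-chain},
\begin{align*}
g_{v-th}&\le\alpha+th'(\beta+\gamma-\alpha),\\
g_{u+t(\phi')^{p-1}h}&\le g_u+t(\phi')^{p-1}h'(\alpha+\gamma-\beta)
 -2t\de(p-1)(\phi')^{p-2}hg_u.
\end{align*}
Differentiating the resulting energy inequalities at $t=0$ gives
\begin{align*}
0&\le\int_Gh'\alpha^{p-1}(\beta+\gamma-\alpha)\,d\mu,\\
\frac{(p-1)\de}2\int_Gh\beta^p\,d\mu&\le\int_Gh'\beta^{p-1}(\alpha+\gamma-\beta)\,d\mu.
\end{align*}
We add these and use that
\[
(\alpha^{p-1}+\beta^{p-1})\gamma-(\alpha^{p-1}-\beta^{p-1})(\alpha-\beta)
\le C(\beta^{p-1}\gamma+\gamma^p).
\]
(The left-hand side is negative if $\alpha>K(\beta+\gamma)$ with $K=K(p)$
large, and otherwise the inequality is obvious.) Young's inequality then
yields
\[
\de^p\int_{\{w>\de\}}\beta^p\,d\mu\le\int_Gh\beta^p\,d\mu
\le C\de^{-p}\int_{\{w>0\}}\gamma^p\,d\mu.
\]
Finally, \eqref{eq-sub} with $\zeta=(w-\de)_+$ shows that
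$\int_{\{w>\de\}}\alpha^p\,d\mu\le\int_{\{w>\de\}}(\beta+\gamma)^p\,d\mu$.
Since $g_{(w_0-\eps)_+}\le(\alpha+2\beta+\gamma)\chi_{\{w>\de\}}$, the
lemma follows.
\end{proof}

\begin{deff}
For measurable $w:\Om\to\eR$, let $[w]=\inf\sup_j\|g_{z_j}\|_p$, where the
infimum is over all sequences $0\le z_j\in\Np_c(\Om)$ with
$\liminf_{j\to\infty}z_j\ge w$ a.e.\ in $\Om$.
\end{deff}

Clearly $[\,\cdot\,]$ is monotone and subadditive, and $[w]=[w_+]$. Hence
$[\max\{w_1,w_2\}]\le[w_1]+[w_2]$. By Lemma~\ref{lem-Fried} and Fatou's
lemma, $\|w_+\|_{L^p(\Om\cap B_r)}\le C_r[w]$. Moreover,
\begin{equation}\label{eq-lsc}
[w]\le\liminf_{i\to\infty}[w_i]\quad\text{if }w_i\to w\text{ a.e.}
\end{equation}
Indeed, if $[w_i]<L$, choose $0\le z_i\in\Np_c(\Om)$ with
$\|g_{z_i}\|_p<L$ and $z_i\ge\min\{w_i,i\}-1/i$ in $\Om\cap B_i$, outside a
set of measure at most $2^{-i}$. Then apply the Borel--Cantelli lemma.

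\begin{prop}\label{prop-uniq}
Let $U$ and $V$ be $p$-harmonic in $\Om$, let $H$ be bounded and
measurable, and let $F\in\Dp(X)$. If
\[
\bigl[|U-H-F|-\eps\bigr]<\infty\quad\text{and}\quad
\bigl[|V-H-F|-\eps\bigr]<\infty\quad\text{for all }\eps>0,
\]
then $U=V$.
\end{prop}

\begin{proof}
Fix $\eps>0$. By Lemma~\ref{lem-Fried} and Mazur's lemma (cf.\
\cite[Lemma~6.2]{BBbook}), there are $0\le z_j\in\Np_c(\Om)$, $z\in\Dp(X)$
and $g\in L^p(X)$ such that, almost everywhere,
\[
z_j\to z,\quad g_{z_j}\le g\quad\text{and}\quad
\max\{|U-H-F|,|V-H-F|\}\le\eps+z.
\]
Let $M=\sup|H|+\eps$, $W=(U-V-4\eps)_+$ and $A=\{W>0\}$. Then $z>\eps$ and
$W<2z$ a.e.\ in $A$. By symmetry it suffices to show that $W=0$.

We first prove that $g_U,g_V\in L^p(A)$. Let
\[
F_j=F+(z-z_j)_+,\quad y=(U-F_j)_+\quad\text{and}\quad\eta=\min\{z_j/\eps,1\}.
\]
Since $y\le M+z_j$, we have $yg_\eta\le(M+\eps)g/\eps$. Test $U$ with
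$\zeta=\eta^py\in\Np_c(\Om)$. In $\{\zeta>0\}$ we have
$U-\zeta=(1-\eta^p)U+\eta^pF_j$, so by \eqref{eq-chain} and convexity,
\[
g_{U-\zeta}^p\le(1-\eta^p)g_U^p+(g_{F_j}+pyg_\eta)^p.
\]
Hence $\int_{\{\zeta>0\}}\eta^pg_U^p\,d\mu$ is bounded independently of
$j$. At almost every point of $A\cap\{U>F\}$, we have $\eta=1$ and $y>0$
for large $j$. By Fatou's lemma, $g_U\in L^p(A\cap\{U>F\})$. The same
argument applies to $-U$ and $-F$, while $g_U=g_F$ a.e.\ in $\{U=F\}$. Thus
$g_U\in L^p(A)$, and similarly $g_V\in L^p(A)$.

Next, let $\zeta\in\Dp(\Om)$ with $0\le\zeta\le W$. The functions
$\zeta_j=\min\{\zeta,2z_j\}$ belong to $\Np_c(\Om)$, and at almost every
point $\zeta_j=\zeta$ for large $j$. Testing with $\zeta_j$, dominated
convergence gives
\begin{equation}\label{eq-test}
\int_Ag_U^p\,d\mu\le\int_Ag_{U-\zeta}^p\,d\mu\quad\text{and}\quad
\int_Ag_V^p\,d\mu\le\int_Ag_{V+\zeta}^p\,d\mu.
\end{equation}

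We finish as in the uniqueness proof of Cheeger~\cite{Cheeger}. For
$\zeta=W/2$, both right-hand sides in \eqref{eq-test} are at most
$\int_A(\frac12g_U+\frac12g_V)^p\,d\mu$. By strict convexity, $g_U=g_V$
a.e.\ in $A$. For $\zeta=(U-\max\{V+4\eps,c\})_+$, the first inequality
then shows that $g_U=0$ a.e.\ in $\{V+4\eps<c<U\}$. Letting $c$ run through
the rationals, we get $g_W=0$ a.e. With $\zeta=W$ it follows that
$\|g_{\zeta_j}\|_p\to0$. Hence $[W]=0$ and $W=0$.
\end{proof}

\begin{lem}\label{lem-pert}
Let $f_0:\bdhat\Om\to[-M,M]$, $\psi\in\Dp(X)$ and $f:\bdhat\Om\to\eR$
satisfy
\[
f(x)\le f_0(x)+\liminf_{\Om\ni y\to x}\psi(y)\quad\text{for all }x\in\bdhat\Om.
\]
Then $[\uP f-\uP f_0-\psi-\eps]\le L:=C(M/\eps)^2\|g_\psi\|_p$ for
$0<\eps\le M$.
\end{lem}

\begin{proof}
Let $u\in\UU_{f_0}$ with $|u|\le M$, and $\psi_N=\max\{\psi,-N\}$. Exhaust
$\Om$ by open sets $\Om_1\Subset\Om_2\Subset\ldots$\,. Let $v_j$ solve the
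obstacle problem in $\Om_j$ with obstacle and boundary values $u+\psi_N$.
By (P4), $v_j\le v_{j+1}$ in $\Om_j$. Let $v=\lim_jv_j$.

Lemma~\ref{lem-key} shows that the functions
$z_j=(v_j-u-\psi_N-\eps)_+\in\Np_c(\Om)$ satisfy $\|g_{z_j}\|_p\le L$. Thus
$[v-u-\psi_N-\eps]\le L$. In particular, $v$ is finite a.e.\ and hence
superharmonic. As $v\ge u+\psi_N$ a.e.\ and $v$ equals its essential lower
limit, $v\in\UU_f$. Therefore $[\uP f-u-\psi_N-\eps]\le L$. Now let
$N\to\infty$ and $u\to\uP f_0$, using (P3) and \eqref{eq-lsc}.
\end{proof}

\begin{prop}\label{prop-pert}
Let $f_0$ be bounded, $F\in\Dp(X)$ and $f\le f_0+F$ q.e.\ on $\bdy\Om$. If
$X$ is $p$-hyperbolic, assume also that $f(\infty)\le f_0(\infty)$ and
$\min\{F,0\}\in\Dp_0(X)$. Then
\[
[\uP f-\uP f_0-F-\eps]<\infty\quad\text{for all }\eps>0.
\]
If $F=0$, then $\uP f\le\uP f_0$.
\end{prop}

\begin{proof}
If $X$ is $p$-parabolic, choose $\eta_k$ as in the definition, with
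$\sum_k\|g_{\eta_k}\|_p<\infty$. Then $\sum_k(1-\eta_k)$ belongs to
$\Dp(X)$ and tends to $\infty$ at $\infty$. We let
\[
F_j=\max\{F,-j\}+\frac1j\sum_{k=1}^\infty(1-\eta_k).
\]
Otherwise we let $F_j=\max\{F,z_j,-j\}$, where $z_j\in\Np_c(X)$ have
bounded energy and tend a.e.\ to $\min\{F,0\}$, with $z_j=0$ if $F=0$.

In both cases, $F_j\ge F$ and
$f(\infty)\le f_0(\infty)+\liminf_{y\to\infty}F_j(y)$. Apply
Lemma~\ref{lem-theta} to $F_j$ and the exceptional set, to get $\theta_j$
with norm less than $2^{-j}$. Then Lemma~\ref{lem-pert} applies to
$\psi_j=F_j+\theta_j$. Since $\psi_j\to F$ a.e.\ and $\|g_{\psi_j}\|_p$ is
bounded, the first claim follows from \eqref{eq-lsc}. If $F=0$, then
$\|g_{\psi_j}\|_p\to0$, and so $[\uP f-\uP f_0-\eps]=0$ for all $\eps>0$.
\end{proof}

\begin{cor}\label{cor-comp}
Let $u$ be bounded and superharmonic in $\Om$. Assume that
$\liminf_{y\to x}u(y)\ge f(x)$ for q.e.\ $x\in\bdy\Om$, and also for
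$x=\infty$ if $X$ is $p$-hyperbolic. Then $\uP f\le u$.
\end{cor}

\begin{proof}
Use Proposition~\ref{prop-pert} with $F=0$ and
$f_0(x)=\liminf_{y\to x}u(y)$.
\end{proof}

By (P5), $\omega$ tends to $0$ at q.e.\ point of $\bdy\Om$. Applying
Corollary~\ref{cor-comp} to $u=-\omega$, we see that $\chi_{\{\infty\}}$ is
resolutive. Applying it to $u=0$, we see that $\omega\equiv0$ if $X$ is
$p$-parabolic.

\section{Resolutivity on unbounded domains}\label{sect-res}

We first reduce the problem to bounded data.

\begin{lem}\label{lem-add}
Let $f_0$ be bounded and resolutive, $F\in\Dp(X)$ and $f=f_0+F$ q.e.\ on
$\bdy\Om$. If $X$ is $p$-hyperbolic, assume also that
$f(\infty)=f_0(\infty)$ and $F\in\Dp_0(X)$. Then $f$ is resolutive, and
$Pf$ is determined by $Pf_0$ and $F$.
\end{lem}

\begin{proof}
Proposition~\ref{prop-pert}, applied to $\pm f$, $\pm f_0$ and $\pm F$,
gives
\[
[\uP f-Pf_0-F-\eps]<\infty\quad\text{and}\quad[Pf_0+F-\lP f-\eps]<\infty.
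\]
Since $\lP f\le\uP f$, both Perron solutions are finite a.e., and thus
$p$-harmonic. Both satisfy $[|U-Pf_0-F|-\eps]<\infty$ for all $\eps>0$. By
Proposition~\ref{prop-uniq}, only one $p$-harmonic function $U$ has this
property.
\end{proof}

\begin{thm}\label{thm-local}
Theorem~\ref{thm-main}\,\ref{m-a} and Theorem~\ref{thm-uniq}\,\ref{u-b}
hold under the local assumptions of Section~\ref{sect-prelim}. So does
Theorem~\ref{thm-main}\,\ref{m-c}, provided that $f_2$ is bounded outside a
bounded set or that the global assumptions hold.
\end{thm}

\begin{proof}
Assume first that $X$ is $p$-parabolic, and let $f$ be bounded and
continuous on $\bdy\Om$. By Corollary~\ref{cor-comp}, every bounded
solution $u$ for $f$ satisfies $\uP f^0\le u\le\lP f^0$. By (P5), $\uP f^0$
is such a solution. Hence $f^0$ is resolutive and $u$ is unique.
Theorem~\ref{thm-main}\,\ref{m-a} now follows from Lemma~\ref{lem-add}.

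From now on, let $X$ be $p$-hyperbolic. Consider a bounded $F\in\Dp(X)$,
and let $f=F|_{\bdy\Om}$ and $t\in\R$. For $\lambda\in\R$, the function
$f_\lambda=\lambda+(t-\lambda)\chi_{\{\infty\}}$ is resolutive, with
$Pf_\lambda=t\omega+\lambda(1-\omega)$. Moreover,
$|f^t-f_\lambda|=|F-\lambda|$ on $\bdy\Om$ and $f^t=f_\lambda$ at $\infty$.
Let $U$ be $\uP f^t$ or $\lP f^t$. Proposition~\ref{prop-pert} shows that
\[
\bigl[|U-Pf_\lambda|-|F-\lambda|-\eps\bigr]<\infty.
\]
With $H=t\omega+F(1-\omega)$ we have $|Pf_\lambda-H|\le|F-\lambda|$, and so
\[
\bigl[|U-H|-2|F-\lambda|-\eps\bigr]<\infty.
\]
Taking the maximum over $\lambda$ in a finite $\eps$-net of the range of
$F$, we get $[|U-H|-3\eps]<\infty$. By Proposition~\ref{prop-uniq}, $f^t$
is resolutive. If $\omega\equiv0$, then $H$ does not depend on $t$, and
neither does $Pf^t$.

These two conclusions pass to uniform limits of $f$. Every
$f_1\in C(\bdhat\Om)$ is a uniform limit of bounded Lipschitz functions
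which are constant near $\infty$. Hence they hold also for $f=f_1+F$.

In Theorem~\ref{thm-main}\,\ref{m-c}, we can write $f_2=F+F_0$, where
$F\in\Dp(X)$ is bounded and $F_0\in\Dp_0(X)$. This is done with a cutoff
function or by Lemma~\ref{lem-D0}. It then suffices to apply
Lemma~\ref{lem-add} to $(f_1+F)^{f(\infty)}$ and $F_0$.

Finally, let $f$ be as in Theorem~\ref{thm-uniq}\,\ref{u-b}, and let $u$ be
a bounded solution with $|u|\le M$. Corollary~\ref{cor-comp} gives
$Pf^{-M}\le u\le Pf^M$, and $Pf^{-M}=Pf^M$ since $\omega\equiv0$. Existence
follows from (P5).
\end{proof}

\section{Mean values at $\infty$}\label{sect-mean}

\emph{In this section the global assumptions hold.}

\medskip

We write $m_R(w)=\mu(B_R)^{-1}\int_{\Om\cap B_R}w\,d\mu$. Four estimates
from \cite[Chapters~5 and~8]{BBbook} will be needed. There are $\kappa>1$
and $q,\alpha,C>0$ such that the following hold for all $R>0$. If
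$z\in\Np_0(B_R)$, then
\begin{equation}\label{eq-Sob}
\Bigl(\vint_{B_R}|z|^{\kappa p}\,d\mu\Bigr)^{1/\kappa}\le CR^p\vint_{B_R}g_z^p\,d\mu.
\end{equation}
If $s\ge0$ is bounded and superharmonic in $X$ and $\de>0$, then
\begin{equation}\label{eq-Harnack}
\Bigl(\vint_{B_R}s^q\,d\mu\Bigr)^{1/q}\le C\inf_{B_R}s\quad\text{and}\quad
\vint_{B_R}g_{\log(s+\de)}^p\,d\mu\le CR^{-p}.
\end{equation}
If $|H|\le1$ is $p$-harmonic in $B_R$ and $0<\rho<1$, then
\begin{equation}\label{eq-Holder}
|H-H(a)|\le C\rho^\alpha\quad\text{in }B_{\rho R}.
\end{equation}

The following comparison principle requires control at $\infty$ only in the
mean, and only along a sequence of radii.

\begin{prop}\label{prop-PL}
Let $u$ and $v$ be bounded $p$-harmonic functions in $\Om$. If
\[
\limsup_{y\to x}(v-u)(y)\le0\ \text{ for q.e.\ }x\in\bdy\Om
\quad\text{and}\quad\liminf_{R\to\infty}m_R((v-u)_+)=0,
\]
then $v\le u$.
\end{prop}

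\begin{proof}
We use De Giorgi iteration. Assume that $|u|,|v|\le1$, and fix $0<\eps<1$
and $R>0$. For $i\ge0$, let $k_i=(2-2^{-i})\eps$, $\eps_i=2^{-i-2}\eps$,
$r_i=(1+2^{-i})R/2$ and
\[
Y_i=\mu(\{x\in\Om\cap B_{r_i}:v-u>k_i\})/\mu(B_R).
\]
Let $\psi_i\ge0$ be $2^{i+3}/R$-Lipschitz, with $\psi_i=0$ in $B_{r_{i+1}}$
and $\psi_i=2$ outside $B_{r_i}$. By Lemma~\ref{lem-theta}, there is
$0\le\theta\in\Np(X)$ which tends to $\infty$ at the exceptional boundary
points.

For $\tau>0$ and $\psi=k_i+\psi_i+\tau\theta$, the set $\{v-u>\psi\}$ is
relatively compact in $\Om$ and contained in $B_{r_i}\cap\{v-u>k_i\}$.
Apply Lemma~\ref{lem-key} with $\eps_i$, then \eqref{eq-Sob}, and let
$\tau\to0$. As $k_{i+1}-k_i=2\eps_i$, we obtain
\[
\eps_i^pY_{i+1}^{1/\kappa}\le C\eps_i^{-2p}2^{ip}Y_i,
\quad\text{i.e.}\quad Y_{i+1}\le(C\eps^{-3p}16^{ip})^\kappa Y_i^\kappa.
\]
Since $\kappa>1$, it follows that $Y_i\to0$ if $Y_0$ is smaller than a
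constant which does not depend on $R$. In that case $v\le u+2\eps$ in
$\Om\cap B_{R/2}$. As $Y_0\le m_R((v-u)_+)/\eps$, this happens for
arbitrarily large $R$.
\end{proof}

Assume now that $\omega\not\equiv0$. Since
$\uP(1-\chi_{\{\infty\}})=1-\omega$, there is
$u_0\in\UU_{1-\chi_{\{\infty\}}}$ with $m:=\inf u_0<1$. Let
\[
s=\frac{\min\{u_0,1\}-m}{1-m}\ \text{ in }\Om\quad\text{and}\quad
s=1\ \text{ in }X\setm\Om.
\]
By (P1), $s$ is superharmonic in $X$. As $0\le s\le1$ and $\inf s=0$, we get
from \eqref{eq-Harnack} that
\begin{equation}\label{eq-s}
\lim_{R\to\infty}\vint_{B_R}s\,d\mu=0.
\end{equation}
In particular, $m_R(1)\to1$.

\begin{lem}\label{lem-mean}
If $\omega\not\equiv0$ and $u$ is bounded and $p$-harmonic in $\Om$, then
there is $t\in\R$ such that $\liminf_{R\to\infty}m_R(|u-t|)=0$.
\end{lem}

\begin{proof}
Assume that $|u|\le1$. For $L\ge1$, let
\[
\psi=\min\bigl\{1,(2+L^{-1}\log(s+e^{-3L}))_+\bigr\}.
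\]
Then $\psi\le e^{3L}s$, and $\psi=1$ outside the closed set
$K=\{s\le e^{-L}\}\subset\Om$. By \eqref{eq-Harnack},
$\vint_{B_R}g_\psi^p\,d\mu\le C(LR)^{-p}$.

The function $\tilde u=(1-\psi)u$, extended by zero, belongs to
$\Nploc(X)$. Let $H$ be $p$-harmonic in $B_R$ with
$H-\tilde u\in\Np_0(B_R)$, so that $|H|\le1$. Choose an open set
$G\Subset\Om$ with $K\cap B_R\subset G\subset B_R$. Since
\[
(|u-H|-2\psi)_+\le\min\{|\tilde u-H|,2(1-\psi)\}\in\Np_0(G),
\]
Lemma~\ref{lem-key} applies to $\pm(u-H)-2\psi$. Together with
\eqref{eq-Sob} it gives, for $0<\eps<1$,
\[
m_R(|u-H|)\le\eps+\frac C{\eps^2L}+2e^{3L}\vint_{B_R}s\,d\mu.
\]
By \eqref{eq-s}, this is less than $3\eps$ if first $L$ and then $R$ are
large. The doubling property and \eqref{eq-Holder} now show that
$m_{\rho R}(|u-H(a)|)\le C(\rho)\eps+C\rho^\alpha$. Choosing $\rho$ and
then $\eps$ small, we find $R_j\to\infty$ and $t_j\in[-1,1]$ with
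$m_{R_j}(|u-t_j|)\to0$. Let $t$ be a limit point of $\{t_j\}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-main} and~\ref{thm-uniq}]
By Theorem~\ref{thm-local}, only the case $\omega\not\equiv0$ remains, and
then $X$ is $p$-hyperbolic. Let $f$ be continuous on $\bdy\Om$ and
$|f^t|\le M$. Since $t+2Ms\in\UU_{f^t}$, and similarly for $-f^t$,
\[
t-2Ms\le\lP f^t\le\uP f^t\le t+2Ms.
\]
By (P5), both Perron solutions are bounded solutions for $f$. Hence they
coincide, by \eqref{eq-s} and Proposition~\ref{prop-PL}. Moreover
$m_R(|Pf^t-t|)\to0$, so different $t$ give different solutions.

If $u$ is any bounded solution for $f$ and $t$ is given by
Lemma~\ref{lem-mean}, then $u=Pf^t$ by Proposition~\ref{prop-PL}. This
proves Theorem~\ref{thm-uniq}\,\ref{u-a}. Theorem~\ref{thm-main}\,\ref{m-b}
follows from the resolutivity just shown and Lemmas~\ref{lem-D0}
and~\ref{lem-add}.
\end{proof}

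\section{A nonresolutive Lipschitz function}\label{sect-nonres}

The example below relies on a norm which is not strictly convex. A related
loss of uniqueness, for Green functions, was found by
Bj\"orn--Bj\"orn--Eriksson-Bique--Zhou~\cite{BBEZ}.

\begin{proof}[Proof of Theorem~\ref{thm-nonres}]
Let $r=|x|$, $t=\log r$, $\theta=\arcsin(x_n/r)$, $e_r=x/r$ and
$e_\theta=r\nabla\theta$. Equip $\R^n$ with the length metric generated by
\[
\|\xi\|_x=\max\{|\xi\cdot e_r|,\,|\xi-(\xi\cdot e_r)e_r|\}.
\]
It is bi-Lipschitz equivalent to the Euclidean metric. Hence the space is
Ahlfors $n$-regular and $p$-hyperbolic, and supports a $1$-Poincar\'e
inequality. The minimal $p$-weak upper gradient is the dual norm of the
gradient,
\[
g_v=|\partial_rv|+|\nabla v-(\partial_rv)e_r|\quad\text{a.e.}
\]
(One inequality is the chain rule along curves. The other follows by
considering lines in countably many directions.)

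If a locally Lipschitz vector field $\sigma$ satisfies
$\|\sigma\|_x\le g_v^{p-1}$ and $\sigma\cdot\nabla v=g_v^p$, then Young's
inequality gives $g_{v+\phi}^p\ge g_v^p+p\,\sigma\cdot\nabla\phi$. So a
locally Lipschitz $v$ is subharmonic if $\Div\sigma\ge0$, and $p$-harmonic
if $\Div\sigma=0$.

Let $\Om=\{x\ne0:|\theta|<\theta_0\}$, with $0<\theta_0\le\pi/4$ small.
Consider $v=k(\theta)-\beta(t)$ with $k'>0$, and let $\Gamma=k'+|\beta'|$,
so that $g_v=\Gamma/r$. We can take
$\sigma=(\Gamma/r)^{p-1}(e_\theta+\nu e_r)$ for any Lipschitz
$\nu=\nu(t,\theta)$ such that $|\nu|\le1$, and $\nu=-\sgn\beta'$ where
$\beta'\ne0$. Then
\begin{equation}\label{eq-div}
\frac{r^p\Div\sigma}{\Gamma^{p-1}}=(n-p)\nu+\partial_t\nu
+(p-1)\frac{k''+\nu\partial_t\Gamma}{\Gamma}-(n-2)\tan\theta.
\end{equation}
We use this for two types of functions.

First, let $u_\pm=\theta\pm c(\theta_0^2-\theta^2)$, where
$c=(n-p)/(8(p-1))$. If $\theta_0$ is small, then $u_\pm'\ge\frac34$ and
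$|(p-1)u_\pm''/u_\pm'-(n-2)\tan\theta|\le n-p$. So \eqref{eq-div}, with
$\beta=0$, vanishes for a suitable $\nu=\nu(\theta)$. Thus $u_\pm$ are
$p$-harmonic in $\Om$.

Second, let $k''=\Lambda k'$ with $\Lambda=1+4n/(p-1)$, $k(-\theta_0)=0$
and $k(\theta_0)=\theta_0$. If $\theta_0$ is small, then
$0<k'\le\frac12e^{2\Lambda\theta_0}\le\frac34$, and hence $k\ge u_+$. Let
$\tau=\min k'$ and $T\in\R$. Define $\beta\ge0$ and $\nu$ by $\beta(T)=0$,
\[
\beta'(t)=\tau\sgn(t-T)\min\{1,(|t-T|-1)_+\}\quad\text{and}\quad
\nu=-\max\{-1,\min\{t-T,1\}\}.
\]
Then \eqref{eq-div} is at least
$-(n-p)-1+\frac12(p-1)(\Lambda-1)-(n-2)>0$. Thus $v=k-\beta$ is subharmonic
in $\Om$. There is $D$, independent of $T$, such that $v\le0$ when
$|t-T|=D$.

Now let $f_0=\theta$ on $\bdy\Om\setm\{0\}$, $f_0(0)=\theta_0$ and
$f_0(\infty)=0$. Let $U\in\UU_{f_0}$ and $\eps>0$. For all large $T$, we
have $U+\eps\ge0$ where $t\ge T-D$. The comparison principle in
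$\Om\cap\{|t-T|<D\}$ gives $U+\eps\ge v$ there. In particular,
$U+\eps\ge k\ge u_+$ where $t=T$. Comparing again, we get $U+\eps\ge u_+$
in $\Om\cap\{t<T\}$. Hence $\uP f_0\ge u_+$.

By Proposition~\ref{prop-pert}, the value of $f_0$ at the origin is
irrelevant. Reflection in $\{x_n=0\}$ therefore shows that
$\lP f_0\le u_-<u_+$. So $f_0$ is not resolutive. Finally,
$f=\theta\min\{r,1\}$ is bounded and Lipschitz, and
$\theta-f\in\Np_c(\R^n)$ since $p<n$. If $f^0$ were resolutive, then so
would be $f_0$, by Lemma~\ref{lem-add}.
\end{proof}

In this example $\omega\equiv0$, by Theorem~\ref{thm-main}, while $\uP f^0$
and $\lP f^0$ are different bounded solutions. Hence also
Theorem~\ref{thm-uniq}\,\ref{u-b} fails without the continuity at $\infty$.

\section{Regularity at $\infty$}\label{sect-infty}

\emph{We return to the local assumptions of Section~\ref{sect-prelim}.}

\medskip

The point $\infty$ is \emph{regular} if $Pf(y)\to f(\infty)$ as
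$y\to\infty$, for all $f\in C(\bdhat\Om)$. A \emph{barrier} at $\infty$ is
a superharmonic function in $\Om$ which tends to $0$ at $\infty$ and has a
positive lower limit at every point of $\bdy\Om$.

\begin{thm}\label{thm-barrier}
Let $\Cp(X\setm\Om)>0$ and let $K\subset X$ be compact. Then the following
are equivalent\textup{:}
\begin{enumerate}
\item\label{b-a} $\infty$ is regular for $\Om$\textup{;}
\item\label{b-b} there is a barrier at $\infty$\textup{;}
\item\label{b-c} there is a continuous barrier at $\infty$ with positive
infimum on bounded subsets of $\Om$\textup{;}
\item\label{b-d} $\infty$ is regular for $\Om\setm K$.
\end{enumerate}
\end{thm}

\begin{proof}
\ref{b-a} $\Rightarrow$ \ref{b-c}
Fix a compact set $E\subset X\setm\Om$ with $\Cp(E)>0$, and let $k\ge1$.
Since $X$ is connected and locally connected, there is a bounded connected
open set $G\supset E\cup\overline{B}_k$. Let $h\ge0$ solve the obstacle
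problem in $G$ with obstacle $\chi_E$ and zero boundary values. By the
strong minimum principle, $h\ge c_k>0$ in $B_k$.

Take $R$ with $G\Subset B_R$, and $0\le f\in C(\bdhat\Om)$ with $f=1$ on
$\bdy\Om\cap B_R$ and $f(\infty)=0$. If $u\in\UU_f$, then $\min\{u,1\}$,
extended by $1$, is superharmonic in $B_R$. By (P4), it majorizes $h$.
Hence $u_k:=Pf/c_k\ge1$ in $\Om\cap B_k$, and $u_k\to0$ at $\infty$ by
\ref{b-a}. Let
\[
b=\min\Bigl\{1,\inf_{k\ge1}(u_k+1/k)\Bigr\}.
\]
In $\Om\cap B_j$ only the indices $k<j$ matter. So $b$ is continuous and
superharmonic, and $b\ge1/j$ there. Clearly $b\to0$ at $\infty$.

\ref{b-c} $\Rightarrow$ \ref{b-b} This is trivial.

\ref{b-b} $\Rightarrow$ \ref{b-a}
A barrier $b$ is nonnegative, by (P2). Let $f\in C(\bdhat\Om)$ with
$f(\infty)=0$, and let $\eps>0$. The lower limit of $b$ is bounded away
from $0$ on the compact set $\{|f|\ge\eps\}\subset\bdy\Om$. Hence
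$|Pf|\le\eps+Cb$ for some $C$.

\ref{b-a} $\Leftrightarrow$ \ref{b-d}
A barrier as in \ref{b-c} restricts to one for $\Om\setm K$. Conversely, if
$b$ is such a barrier for $\Om\setm K$ and $c>0$ is small, then
$\min\{b,c\}=c$ near $K$. Its extension by $c$ is a barrier for $\Om$.
\end{proof}

We now turn to Theorem~\ref{thm-noWiener}. As in \cite[Theorem~7.3]{BBL},
\emph{porosity} at $\infty$ means that there are $c>0$ and $x_j\to\infty$
with $B(x_j,c\,d(x_j,a))\cap\Om=\emptyset$. The idea of accumulating a
small bias over many steps goes back to the instability results of
Lyons~\cite{Lyons}, see also Benjamini--Revelle~\cite{BeRe}. Here it has to
be realized in a space with a doubling measure and a Poincar\'e inequality.

\begin{proof}[Proof of Theorem~\ref{thm-noWiener}]
\emph{Step} 1. \emph{The space.}
For $m\ge1$, let $\ell_m=\lceil\log_2(m+1)\rceil$, $k_1=0$ and
$k_{m+1}=k_m+\ell_m$. Put $S=\{k_m:m\ge1\}$ and $L_k=2^{(k+N)^2}$, with $N$
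to be chosen. Take vertices $a_k$ and $b_k$, $k\ge0$. To join two vertices
by a \emph{cube of generation} $k$ means to identify them with opposite
corners of a new copy of $[0,L_k]^n$. For $k\ge1$, we use cubes of
generation $k$ as follows:
\begin{itemize}
\item If $k\notin S$, join $a_k$ to $a_{k-1}$, and join $b_k$ to both
$a_{k-1}$ and $b_{k-1}$.
\item If $k\in S$, join $a_k$ to both $a_{k-1}$ and $b_{k-1}$.
\end{itemize}
The cube $a_{k-1}b_k$ in the first case, and $a_{k-1}a_k$ in the second, is
called \emph{marked}. For each $k\in S$, we also attach a cube $Q_k$ of
generation $k+1$ by one corner to $b_k$.

Let $X$ be the resulting space, with the length metric and with Lebesgue
measure $\mu$ on each cube. It is proper and geodesic. Let $a=a_0$ and
\[
\Om=X\setm\Bigl(\{a_0\}\cup\bigcup_{k\in S}Q_k\Bigr),
\quad\text{so that}\quad\bdy\Om=\{a_0\}\cup\{b_k:k\in S\}.
\]
The centres of the cubes $Q_k$ show that $\Om$ is porous at $\infty$.

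\emph{Step} 2. \emph{Ahlfors regularity and Poincar\'e inequalities.}
There are at most four cubes in each generation. A curve from
$\{a_j,b_j:j<k\}$ to $\{a_j,b_j:j\ge k\}$ must cross a cube of generation
$k$ from corner to corner. Hence each cube is isometrically embedded.
Moreover, if $k$ is the largest generation meeting a ball $B=B(x,r)$, and
some generation $j\le k-2$ also meets $B$, then $L_{k-1}<2r$. Denoting the
side length of $Q$ by $L_Q$, we therefore have
\begin{equation}\label{eq-sum}
\sum_{Q\cap B\ne\emptyset}\min\{L_Q,r\}^\gamma\le C_\gamma r^\gamma
\quad\text{for every }\gamma>0.
\end{equation}
With $\gamma=n$ this gives $\mu(B)\le Cr^n$.

For the converse, let $x$ lie in a cube of generation $k$, and let $j\ge k$
be minimal with $r\le16\sqrt nL_j$. If $j=k$, then this cube already gives
$\mu(B)\ge r^n/C$. Otherwise, the union of the generations less than $j$ is
connected and has diameter at most $8\sqrt nL_{j-1}<r/2$. So
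$B\supset B(a_{j-1},r/2)$, and we use a cube of generation $j$ instead.

Let $q>n$, let $g$ be an upper gradient of $u$, and let $y\in B$. A
geodesic from $x$ to $y$ meets each cube in at most two segments. Morrey's
inequality for these segments, and \eqref{eq-sum} with $\gamma=1-n/q$, give
$|u(x)-u(y)|\le Cr^{1-n/q}\|g\|_{L^q(3B)}$. This implies the
$q$-Poincar\'e inequality.

\emph{Step} 3. \emph{The weight.}
For $\de\ge0$, let
\[
w=w_m:=\bigl(2^{1+\de/\sqrt{\ell_m}}-1\bigr)^{p-1}
\]
on the marked cubes of generations $k_m<k\le k_{m+1}$, and $w=1$ elsewhere.
For small $\de>0$ this weight has the required size, while $\de=0$ gives
$w\equiv1$. We treat both cases together, and let
\[
\lambda_m=\bigl(1+w_m^{1/(p-1)}\bigr)^{-1}=2^{-1-\de/\sqrt{\ell_m}}.
\]
Each $\ell\ge1$ occurs as $\ell_m$ exactly $2^{\ell-1}$ times. Hence
\begin{equation}\label{eq-series}
\sum_{m=1}^\infty\lambda_m^{\ell_m}=\frac12\sum_{\ell=1}^\infty2^{-\de\sqrt\ell}
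\quad\text{is finite if and only if }\de>0.
\end{equation}

\emph{Step} 4. \emph{An approximate mean value property.}
Let $f\in C(\bdhat\Om)$, $|f|\le1$, and let $u=Pf$ with respect to
$w\,d\mu$. Points have positive capacity since $p>n$. So by (P5), $u$
extends continuously to $\bdy\Om$, with values $f$.

On a cube $Q$ joining $z$ and $z'$, the comparison principle shows that $u$
is the energy minimizer with the values $u(z)$ and $u(z')$ at these two
corners. Thus $u$ lies between these values. By scaling, its energy on $Q$
is $c_0w_QL_Q^{n-p}|u(z)-u(z')|^p$, with $c_0=c_0(n,p)>0$. Varying the
value at a vertex $z\in\Om$, we get
\begin{equation}\label{eq-Kirch}
\sum_{Q\ni z}w_QL_Q^{n-p}\,\Phi(u(z)-u(z_Q))=0,\qquad\Phi(t)=|t|^{p-2}t,
\end{equation}
where $z_Q$ is the other vertex of $Q$.

Let $z\in\Om$ be $a_k$ or $b_k$, with $k_m<k\le k_{m+1}$. Let $\Psi(t)$ be
the sum of $w_Q\Phi(t-u(z_Q))$ over the cubes $Q\ni z$ of generation $k$.
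At most two other cubes contain $z$, and they have generation $k+1$. So
\eqref{eq-Kirch} gives $|\Psi(u(z))|\le2^{p+1}(L_k/L_{k+1})^{p-n}$. The
only zero of $\Psi$ is
\[
A_zu:=\begin{cases}
u(a_{k-1}),&\text{if }z=a_k\text{ and }k\notin S,\\
(1-\lambda_m)u(a_{k-1})+\lambda_mu(b_{k-1}),&\text{otherwise}.
\end{cases}
\]
Since $\Phi(t)-\Phi(t')\ge(t-t')^{\max\{1,p-1\}}/C$ for $-2\le t'\le t\le2$,
it follows that
\[
|u(z)-A_zu|\le\eps_k:=C(L_k/L_{k+1})^{(p-n)/\max\{1,p-1\}},
\]
with $C=C(p)$. We fix $N\ge1$ so large that
$\sum_{k=1}^\infty\eps_k<\frac14$.

Given $j\ge0$, let $\bar u=u$ at $a_j$, $b_j$ and on $\bdy\Om$. Define
$\bar u(z)=A_z\bar u$ recursively at the later vertices $z\in\Om$. As $A_z$
is an average, induction shows that
\begin{equation}\label{eq-err}
|u-\bar u|\le\sum_{k>j}\eps_k\quad\text{at $a_i$ and $b_i$, for all }i\ge j.
\end{equation}
If $k_m\ge j$ and $f(b_{k_m})=0$, then the recursion gives
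\begin{equation}\label{eq-block}
\bar u(a_{k_{m+1}})=(1-\lambda_m^{\ell_m})\,\bar u(a_{k_m}).
\end{equation}

\emph{Step} 5. \emph{Conclusion.}
Let $\de=0$. By uniform approximation, it suffices to check regularity for
$f$ with $|f|\le1$ vanishing at $\infty$ and at all but finitely many
boundary points. By \eqref{eq-series} and \eqref{eq-block},
$\bar u(a_{k_m})\to0$ as $m\to\infty$. For large $m$, we have
$|\bar u|\le|\bar u(a_{k_m})|$ at all later vertices. Hence \eqref{eq-err}
gives $\limsup_{x\to\infty}|u(x)|\le\sum_{k>j}\eps_k$ for every $j$. So
$\infty$ is regular with respect to $\mu$.

Let $\de>0$, and choose $m\ge2$ with
$\prod_{i\ge m}(1-\lambda_i^{\ell_i})\ge\frac12$. Let $f=1$ at $a_0$ and at
$b_{k_i}$ for $i<m$, and $f=0$ on the rest of $\bdhat\Om$. With $j=0$ we
have $\bar u(a_{k_m})=1$. Then \eqref{eq-block} and \eqref{eq-err} give
$u(a_{k_i})\ge\frac12-\frac14>f(\infty)$ for all $i\ge m$. So $\infty$ is
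not regular with respect to $w\,d\mu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abdulla} {\sc Abdulla, U. G.}, Wiener's criterion for the unique
solvability of the Dirichlet problem in arbitrary open sets with
non-compact boundaries, {\it Nonlinear Anal.} {\bf 67} (2007), 563--578.

\bibitem{BaBu} {\sc Barles, G.} and {\sc Busca, J.}, Existence and
comparison results for fully nonlinear degenerate elliptic equations
without zeroth-order term, {\it Comm. Partial Differential Equations}
{\bf 26} (2001), 2323--2337.

\bibitem{BeRe} {\sc Benjamini, I.} and {\sc Revelle, D.}, Instability of
set recurrence and Green's function on groups with the Liouville property,
arXiv:math/0310258.

\bibitem{BBbook} {\sc Bj\"orn, A.} and {\sc Bj\"orn, J.}, {\it Nonlinear
Potential Theory on Metric Spaces}, EMS Tracts in Mathematics {\bf 17},
European Math. Soc., Z\"urich, 2011.

\bibitem{BBsemi} {\sc Bj\"orn, A.} and {\sc Bj\"orn, J.}, Local and
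semilocal Poincar\'e inequalities on metric spaces, {\it J. Math. Pures
Appl.} {\bf 119} (2018), 158--192.

\bibitem{BBglobal} {\sc Bj\"orn, A.} and {\sc Bj\"orn, J.}, Condenser
capacities and capacitary potentials for unbounded sets, and global
$p$-harmonic Green functions on metric spaces, arXiv:2310.05702.

\bibitem{BBLiou} {\sc Bj\"orn, A.} and {\sc Bj\"orn, J.}, Liouville
theorems and removable sets for bounded $p$-harmonic and quasiharmonic
functions on metric spaces under local assumptions, arXiv:2608.26878.

\bibitem{BBEZ} {\sc Bj\"orn, A., Bj\"orn, J., Eriksson-Bique, S.} and
{\sc Zhou, X.}, Uniqueness and nonuniqueness of $p$-harmonic Green
functions on weighted $\R^n$ and metric spaces, arXiv:2505.19074.

\bibitem{BBL} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Li, X.},
Sphericalization and $p$-harmonic functions on unbounded domains in Ahlfors
regular metric spaces, {\it J. Math. Anal. Appl.} {\bf 474} (2019),
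852--875.

\bibitem{BBL2} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Li, X.}, Doubling
measures and Poincar\'e inequalities for sphericalizations of metric
spaces, with applications to $p$-harmonic functions in unbounded domains,
arXiv:2508.09795.

\bibitem{BBM} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Manolis, D.},
Boundary regularity and Wiener-type criteria at infinity for nonlinear
elliptic equations of $p$-Laplace type, arXiv:2511.12166.

\bibitem{BBS} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Shanmugalingam, N.},
The Perron method for $p$-harmonic functions in metric spaces,
{\it J. Differential Equations} {\bf 195} (2003), 398--429.

\bibitem{BH} {\sc Bj\"orn, A.} and {\sc Hansevi, D.}, Boundary regularity
for $p$-harmonic functions and solutions of obstacle problems on unbounded
sets in metric spaces, {\it Anal. Geom. Metr. Spaces} {\bf 7} (2019),
179--196.

\bibitem{Cheeger} {\sc Cheeger, J.}, Differentiability of Lipschitz
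functions on metric measure spaces, {\it Geom. Funct. Anal.} {\bf 9}
(1999), 428--517.

\bibitem{Hansevi} {\sc Hansevi, D.}, The Perron method for $p$-harmonic
functions in unbounded sets in $\R^n$ and metric spaces, {\it Math. Z.}
{\bf 288} (2018), 55--74.

\bibitem{HKM} {\sc Heinonen, J., Kilpel\"ainen, T.} and {\sc Martio, O.},
{\it Nonlinear Potential Theory of Degenerate Elliptic Equations}, 2nd ed.,
Dover, Mineola, NY, 2006.

\bibitem{Kilp} {\sc Kilpel\"ainen, T.}, Potential theory for supersolutions
of degenerate elliptic equations, {\it Indiana Univ. Math. J.} {\bf 38}
(1989), 253--275.

\bibitem{Lyons} {\sc Lyons, T.}, Instability of the Liouville property for
quasi-isometric Riemannian manifolds and reversible Markov chains,
{\it J. Differential Geom.} {\bf 26} (1987), 33--66.

\end{thebibliography}
\end{document}
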